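\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ilimit}{\varprojlim\nolimits}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\id}{\mathsf{id}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the higher limit formulas]{A short proof of the higher limit formulas for homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Mikhailov expressed group homology, Hochschild homology and the Dold--Puppe derived functors of symmetric, exterior and tensor powers as higher limits over categories of free presentations. We prove all three theorems by one short argument. The only properties of higher limits that it uses are their long exact sequence and their universal property.
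\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a group, an associative algebra or an abelian group. The surjections $F\epi A$ from free objects, together with the homomorphisms over $A$, form a category $\Pres(A)$. Limits of functors on this category are invariants of $A$, and they are often homological. Quillen \cite{Q} obtained cyclic homology in this way, Emmanouil and Mikhailov \cite{EM} the even homology of groups, and Mikhailov and Passi \cite{MP} the top derived functors of several polynomial functors.

Ivanov and Mikhailov \cite[Theorems 5.1, 7.6 and 8.1]{IM1} reached the remaining degrees by means of the derived functors $\ilimit^i$. For presentations $R\mono F\epi G$ of a group and $I\mono F\epi A$ of an algebra over a field they proved
\begin{align}
\ilimit^i\, R_{ab}^{\otimes n}\otimes_{\Z[G]}M&\cong H_{2n-i}(G,M), & i&<n,\label{intG}\\
\ilimit^i\, (I^n/I^{n+1})\otimes_{A^e}M&\cong H_{2n-i}(A,M), & i&<n,\label{intA}
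\end{align}
and for groups they also described the limits with $i\geq n$. For presentations $H\mono F\epi A$ of an abelian group they proved
\begin{equation}\label{intD}
\begin{gathered}
\ilimit^i\Lambda^n(H)\cong L_{n-i}S^n(A),\qquad
\ilimit^i\Gamma^n(H)\cong L_{n-i}\Lambda^n(A),\\
\ilimit^i\,{\otimes^n}(H)\cong L_{n-i}{\otimes^n}(A).
\end{gathered}
\end{equation}

Their proofs go through several stages. Contractibility of classifying spaces and a cofinality theorem \cite{JS} show that the inclusions $c\to c\sqcup c$ induce isomorphisms on higher limits. This yields a shifting formula for monoadditive functors, and iterating it yields vanishing theorems. The vanishing theorems are then fed into a spectral sequence. Groups require in addition an induction with two families of 4-term sequences, and algebras require a separate computation of the limits of the terms of a resolution of length $2n$. The lecture notes \cite{IM2} return to \eqref{intG}, using the truncated Gruenberg resolution and split monoadditive functors, on the same foundations. The cosimplicial method of \cite{IMP1}, which is applied to abelian groups in \cite{IMP2}, is also derived from the cofinality theorem and the spectral sequence.

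We prove these three theorems in full without classifying spaces, cofinality, monoadditive functors or the spectral sequence of higher limits. Two observations make this possible. First, for the vanishing theorem it is enough to know that the two inclusions $c\to c\sqcup c$ induce the \emph{same} map on higher limits. This is obvious for $\ilimit^0$, and therefore true in all degrees. Second, in the $n$th tensor power of the Magnus embedding, viewed as a complex, the vanishing theorem applies to every term except the initial one. The limits of the initial term are then the cohomology of the complex. For groups this gives the single formula
\[
\ilimit^i\, R_{ab}^{\otimes n}\otimes_{\Z[G]}M\cong\Tor^{\Z[G]}_{n-i}(\Delta^{\otimes n},M),\qquad i\geq0,
\]
where $\Delta$ is the augmentation ideal. It covers the cases $i<n$, $i=n$ and $i>n$ together, and the same argument works for algebras.

What is new here is the proof, and most of the intermediate statements are known. Lemma \ref{vanish} is a case of the vanishing theorem for split monoadditive functors \cite{IM2}. Lemma \ref{const} follows from the contractibility of $\C$ \cite[Lemma 3.5]{IM1}. Our proofs of both are algebraic counterparts of the familiar principle that natural transformations give homotopies. Proposition \ref{shift} is the degenerate case of the spectral sequence in \cite[Corollary 2.6]{IM1}, which is applied there to the same complexes as in our section \ref{secD}. The closest argument in the group case is due to Golub, Ionin and Mukoseev \cite[\S3]{GIM}. Relying on the machinery above, they compute limits of $(\Lambda^nR_{ab}\otimes M)_G$, under restrictions on the torsion of $G$, by dimension shifting along a Koszul resolution of $S^n(\Delta)$. None of these results is assumed below.

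Section \ref{secC} contains everything we need about higher limits. Sections \ref{secG}, \ref{secA} and \ref{secD} deduce \eqref{intG}, \eqref{intA} and \eqref{intD}. We do not treat the further results of \cite{IM1} on cyclic homology, fibre products and higher relation modules.

\section{Higher limits over categories with pairwise coproducts}\label{secC}

Let $k$ be a commutative ring and $\C$ a non-empty category with pairwise coproducts. As in \cite{IM1}, we work in a universe in which $\C$ is small. We write $i_1,i_2:c\to c\sqcup c$ for the inclusions and $\nabla:c\sqcup c\to c$ for the codiagonal. The categories $\Pres(A)$ are of this kind: the coproduct is the free product for groups and algebras, and the direct sum for abelian groups.

A \emph{representation} is a functor $\F:\C\to\Mod(k)$. Its limit is the module of families $(x_c)_{c\in\C}$ with $x_c\in\F(c)$ and $\F(f)x_c=x_{c'}$ for all $f:c\to c'$. Representations form an abelian category with enough injectives, so the right derived functors $\ilimit^i$ form a universal $\delta$-functor \cite[Ch.~2]{W}. In particular, \emph{two morphisms of $\delta$-functors with source $\ilimit^*$ are equal if they agree in degree zero}. We call $\F$ \emph{negligible} if $\ilimit^i\F=0$ for all $i\geq0$.

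\subsection{Vanishing of higher limits}
Let $\Phi:\C\to\C$ be a functor and $\alpha:\mathsf{Id}\to\Phi$ a natural transformation. Since $\F\mapsto\F\Phi$ is exact, $\F\mapsto\ilimit^*(\F\Phi)$ is a $\delta$-functor, and $\F(\alpha):\F\to\F\Phi$ induces a morphism of $\delta$-functors $\alpha_*:\ilimit^*\F\to\ilimit^*(\F\Phi)$. In degree zero,
\begin{equation}\label{degzero}
\alpha_*\big((x_c)_c\big)=(\F(\alpha_c)x_c)_c=(x_{\Phi(c)})_c .
\end{equation}

A functor $P$ from $\C$ to an additive category $\mathcal A$ is called \emph{additive} if $(P(i_1),P(i_2)):P(c)\oplus P(c)\to P(c\sqcup c)$ is an isomorphism for every $c$.

\begin{Lemma}\label{vanish}
Let $P:\C\to\mathcal A$ be additive, and let $B:\mathcal A\times\C\to\Mod(k)$ be a functor with $B(0,c)=0$ for all $c$. Then the representation $\F(c)=B(P(c),c)$ is negligible.
\end{Lemma}
\begin{proof}
Take $\Phi(c)=c\sqcup c$. The right-hand side of \eqref{degzero} does not involve $\alpha$, so $(i_1)_*=(i_2)_*$ in degree zero, and hence in all degrees. Let $p:P(c\sqcup c)\to P(c)$ be the projection onto the first summand, and consider the natural map $\theta=B(p,\nabla):\F\Phi\to\F$. Then $\theta\,\F(i_1)=B(\id,\id)=\id$, while $\theta\,\F(i_2)=B(0,\id)$ factors through $B(0,c)=0$. Thus on $\ilimit^i\F$ we have
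\[
\id=\theta_*(i_1)_*=\theta_*(i_2)_*=0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{const}
If $V$ is a constant representation, then $\ilimit V=V$ and $\ilimit^iV=0$ for $i>0$.
\end{Lemma}
\begin{proof}
Fix an object $e$ and take $\Phi(c)=c\sqcup e$, with inclusions $\alpha_c:c\to\Phi(c)$ and $\beta_c:e\to\Phi(c)$. These arrows connect every object to $e$, so $\ilimit V=V$.

Let $\F\epi\F''$ be an epimorphism and $x\in\ilimit\F''$. If $y\in\F(e)$ lifts $x_e$, then $(\F(\beta_c)y)_c\in\ilimit(\F\Phi)$ lifts $(x_{\Phi(c)})_c=\alpha_*(x)$. So the connecting homomorphism kills $\alpha_*(x)$. This says that $\alpha_*$ in degree zero, together with the zero maps in positive degrees, is a morphism of $\delta$-functors. By universality $\alpha_*=0$ in positive degrees. But for $\F=V$ the map $\alpha_*$ is the identity.
\end{proof}

\subsection{Shifting along a complex}

\begin{Proposition}\label{shift}
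Let $X^0\to X^1\to X^2\to\cdots$ be a complex of representations whose cohomology is constant. If $X^j$ is negligible for all $j\geq1$, then $\ilimit^iX^0\cong H^i(X)$ for all $i\geq0$.
\end{Proposition}
\begin{proof}
Let $J$ be the image of $X^0\to X^1$. The sequence $H^0(X)\mono X^0\epi J$ and Lemma \ref{const}, together with $\ilimit J\subseteq\ilimit X^1=0$, give $\ilimit X^0=H^0(X)$ and $\ilimit^iX^0\cong\ilimit^iJ$ for $i\geq1$. The sequence $J\mono X^1\epi X^1/J$ gives $\ilimit^iJ\cong\ilimit^{i-1}(X^1/J)$ for $i\geq1$. The complex $X^1/J\to X^2\to\cdots$ satisfies the same hypotheses and has cohomology $H^{*+1}(X)$, so we conclude by induction on $i$.
\end{proof}

\begin{Corollary}\label{tor}
Let $E$ be a $k$-algebra, $M$ a left $E$-module, $n\geq1$, and
\[
0\to Q^0\to Q^1\to\dots\to Q^n\to D\to0
\]
an exact sequence of functors from $\C$ to right $E$-modules, with $D$ constant. Suppose that for $j\geq1$ the values of $Q^j$ are projective and $Q^j\otimes_EM$ is negligible. Then
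\[
\ilimit^i\,Q^0\otimes_EM\cong\Tor^E_{n-i}(D,M)\qquad\text{for all } i\geq0,
\]
where $\Tor$ is zero in negative degrees.
\end{Corollary}
\begin{proof}
Replacing $Q^0(c)$ by a projective resolution of it, we get a projective resolution of $D$. As $-\otimes_EM$ is right exact, it follows that $H^i(Q^\bullet(c)\otimes_EM)=\Tor^E_{n-i}(D,M)$ for all $i\geq0$. A morphism $c\to c'$ gives a map of these resolutions over $\id_D$, so it acts as the identity on $\Tor$. Now apply Proposition \ref{shift} to $Q^\bullet\otimes_EM$.
\end{proof}

\begin{Remark}
The isomorphism of Proposition \ref{shift} is composed of maps from long exact sequences. So it is natural in $X$, and it commutes with restriction along a functor $\C'\to\C$ whenever the hypotheses also hold over $\C'$. This makes the isomorphisms below natural both in the coefficients and in the presented object.

Indeed, for a homomorphism $\varphi:A\to A'$, the maps of presentations $F\to F'$ covering $\varphi$ form a non-empty category with pairwise coproducts. Its projections $u,u'$ to $\Pres(A)$ and $\Pres(A')$ preserve coproducts. Hence Lemma \ref{vanish} applies equally to the restrictions of the complexes $X,X'$ used below, and restriction does not change the higher limits of $X^0$ and $X'^0$. The chain map $Xu\to X'u'$ then defines the action of $\varphi$ on these limits, and this action corresponds to the action of $\varphi$ on homology.
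\end{Remark}

\section{Higher limits and group homology}\label{secG}

Here $k=\Z$ and $\C=\Pres(G)$, with objects $R\mono F\epi G$. The group $G$ acts diagonally on tensor products, and left modules are made into right modules by $g\mapsto g^{-1}$. Thus $N\otimes_{\Z[G]}M=H_0(G,N\otimes M)$. Write $\Delta=\Delta(G)$ for the augmentation ideal.

We use the classical Magnus embedding \cite[Ch.~VI, \S\S5--6]{HS}: there is a natural exact sequence of $\Z[G]$-modules
\begin{equation}\label{magnusG}
0\to R_{ab}\to P\to\Delta\to0,\qquad P=\Z[G]\otimes_{\Z[F]}\Delta(F),
\end{equation}
and $P$ is free on the elements $1\otimes(s-1)$, where $s$ runs over a basis of $F$. A basis of $F*F$ consists of two copies of a basis of $F$, so $P$ is additive.

\begin{Theorem}\label{thmG}
Let $M$ be a $\Z[G]$-module and $n\geq1$. For all $i\geq0$ there are natural isomorphisms
\begin{equation}\label{mainG}
\ilimit^i\,R_{ab}^{\otimes n}\otimes_{\Z[G]}M\cong\Tor^{\Z[G]}_{n-i}(\Delta^{\otimes n},M).
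\end{equation}
This group is $H_{2n-i}(G,M)$ for $i<n$ and zero for $i>n$. For $i=n$ it fits into a natural exact sequence
\[
0\to H_n(G,M)\to\ilimit^n\,R_{ab}^{\otimes n}\otimes_{\Z[G]}M\to\Delta\cdot(\Delta^{\otimes(n-1)}\otimes M)\to0.
\]
\end{Theorem}
\begin{proof}
Regard $R_{ab}\to P$ as a complex in degrees $0$ and $1$, and let $Q^\bullet$ be its $n$th tensor power. The terms of \eqref{magnusG} are free abelian groups, so the K\"unneth formula gives an exact sequence
\[
0\to R_{ab}^{\otimes n}\to Q^1\to\dots\to Q^n\to\Delta^{\otimes n}\to0.
\]
For $j\geq1$ the functor $Q^j$ is a finite direct sum of functors $P\otimes N$, where $N$ is a tensor product of copies of $P$ and $R_{ab}$. The module $P\otimes N$ is free, since $P$ is free and $N$ is $\Z$-free. The representation $(P\otimes N)\otimes_{\Z[G]}M$ is negligible by Lemma \ref{vanish} with $B(U,c)=(U\otimes N(c))\otimes_{\Z[G]}M$. So Corollary \ref{tor} gives \eqref{mainG}.

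The middle terms of the exact sequences
\[
0\to\Delta^{\otimes(m+1)}\to\Z[G]\otimes\Delta^{\otimes m}\to\Delta^{\otimes m}\to0\qquad(m\geq0)
\]
are free. Hence $\Tor^{\Z[G]}_j(\Delta^{\otimes m},M)=H_{j+m}(G,M)$ for $j\geq1$, which settles the case $i<n$. For $m=n-1$, put $L=\Delta^{\otimes(n-1)}\otimes M$. Since $H_0(G,\Z[G]\otimes L)=L$, the long exact sequence of $\Tor$ ends with
\[
0\to H_n(G,M)\to\Delta^{\otimes n}\otimes_{\Z[G]}M\to L\to L/\Delta L\to0.
\]
This settles the case $i=n$.
\end{proof}

\section{Higher limits and Hochschild homology}\label{secA}

Now $k$ is a field, $\otimes=\otimes_k$, and $A$ is a unital associative algebra. We take $\C=\Pres(A)$, with objects $I\mono F\epi A$. Bimodules are identified with modules over $A^e=A\otimes A^{\rm op}$, and $H_j(A,M)=\Tor^{A^e}_j(A,M)$.

\subsection{The relation bimodule}
Let $\Omega(A)$ be the kernel of the multiplication map, so that there is an exact sequence
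\begin{equation}\label{omega}
0\to\Omega(A)\to A\otimes A\to A\to0.
\end{equation}
It splits as a sequence of left modules and as a sequence of right modules, so $\Omega(A)$ is projective on each side. The map $a\mapsto a\otimes1-1\otimes a$ is the universal derivation from $A$ to a bimodule \cite[\S2]{CQ}. Put $P=A\otimes_F\Omega(F)\otimes_FA$. The next lemma is classical (see \cite{CQ} and \cite[\S7]{IM1}), and we include its proof.

\begin{Lemma}\label{magnusA}
The functor $P$ is additive and its values are free bimodules. There is a natural exact sequence $0\to I/I^2\to P\to\Omega(A)\to0$, and multiplication gives an isomorphism $(I/I^2)^{\otimes_An}\cong I^n/I^{n+1}$.
\end{Lemma}
\begin{proof}
A derivation of $F$ can be prescribed arbitrarily on a set $S$ of free generators. So $\Omega(F)$ is the free $F$-bimodule on the elements $s\otimes1-1\otimes s$ with $s\in S$, and the first assertion follows.

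Applying $A\otimes_F-$ to the sequence \eqref{omega} for $F$, we get an exact sequence of $(A,F)$-bimodules
\[
0\to A\otimes_F\Omega(F)\to A\otimes F\to A\to0,
\]
which is a free resolution of the right $F$-module $A$. Applying $-\otimes_FA$ shows that $P$ maps onto $\Omega(A)$ with kernel $\Tor_1^F(A,A)=I/I^2$. The resolution has length one, so $I$ is a projective right $F$-module. Hence
\[
(I/I^2)\otimes_A(I^m/I^{m+1})=I\otimes_F(I^m/I^{m+1})=I^{m+1}/I^{m+2},
\]
and the last assertion follows by induction.
\end{proof}

\subsection{The limit formula}
Write $\Omega^m=\Omega(A)^{\otimes_Am}$, with $\Omega^0=A$.

\begin{Theorem}\label{thmA}
Let $M$ be an $A$-bimodule and $n\geq1$. For all $i\geq0$ there are natural isomorphisms
\[
\ilimit^i\,(I^n/I^{n+1})\otimes_{A^e}M\cong\Tor^{A^e}_{n-i}(\Omega^n,M).
\]
For $i<n$ this space is $H_{2n-i}(A,M)$.
\end{Theorem}
\begin{proof}
The bimodules $P$ and $\Omega(A)$ are projective on each side. By Lemma \ref{magnusA} so is $I/I^2$, and therefore so is every tensor product of these bimodules over $A$. Let $Q^\bullet$ be the $n$th tensor power over $A$ of the complex $I/I^2\to P$. The K\"unneth formula gives an exact sequence
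\[
0\to I^n/I^{n+1}\to Q^1\to\dots\to Q^n\to\Omega^n\to0.
\]
For $j\geq1$ the functor $Q^j$ is a finite direct sum of functors $N\otimes_AP\otimes_AN'$, where $N$ and $N'$ are possibly empty tensor products of copies of $P$ and $I/I^2$. Since $P$ is free, such a bimodule is a direct sum of copies of $N\otimes N'$. It is projective, because $N$ is left projective and $N'$ is right projective. Lemma \ref{vanish} with $B(U,c)=(N(c)\otimes_AU\otimes_AN'(c))\otimes_{A^e}M$ shows that $Q^j\otimes_{A^e}M$ is negligible. So Corollary \ref{tor} gives the isomorphism.

Tensoring \eqref{omega} with $\Omega^m$ over $A$ gives exact sequences
\[
0\to\Omega^{m+1}\to A\otimes\Omega^m\to\Omega^m\to0
\]
whose middle terms are projective bimodules. Hence $\Tor_j^{A^e}(\Omega^n,M)=H_{j+n}(A,M)$ for $j\geq1$.
\end{proof}

\section{Higher limits and Dold--Puppe derived functors}\label{secD}

Finally let $k=\Z$, let $A$ be an abelian group, and take $\C=\Pres(A)$, with objects $H\mono F\epi A$. Let $Y$ be the simplicial abelian group that corresponds under the Dold--Kan equivalence to the free resolution $H\to F$ of $A$. The derived functors of an endofunctor $T$ of abelian groups are $L_jT(A)=\pi_jT(Y)$ \cite{DP}; they are zero for $j<0$. Liftings of $\id_A$ to free resolutions are unique up to homotopy, so $\pi_jT(Y)$ is a constant representation of $\Pres(A)$.

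\begin{Theorem}\label{thmD}
The isomorphisms \eqref{intD} hold, and are natural, for all $n\geq1$ and $i\geq0$.
\end{Theorem}

For $T=S^n,\Lambda^n,\otimes^n$ we consider the following complexes $X_T(H\to F)$, placed in degrees $0,\dots,n$. The first two are the Koszul complexes.
\begin{align*}
X_{S^n}&:\quad\Lambda^n(H)\to\Lambda^{n-1}(H)\otimes F\to\dots\to H\otimes S^{n-1}(F)\to S^n(F),\\
X_{\Lambda^n}&:\quad\Gamma^n(H)\to\Gamma^{n-1}(H)\otimes F\to\dots\to H\otimes\Lambda^{n-1}(F)\to\Lambda^n(F),\\
X_{\otimes^n}&:\quad(H\to F)^{\otimes n}.
\end{align*}
We use the classical exactness of Koszul complexes \cite[I.4.3.1.7]{Ill}: if $U\mono V\epi V/U$ is an exact sequence of free abelian groups and $T$ is $S^n$ or $\Lambda^n$, then $X_T(U\to V)$ is a left resolution of $T(V/U)$. The following consequence is well known (see \cite[\S2]{K}). We recall the argument because we need it naturally and in arbitrary rank.

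\begin{Lemma}\label{koszul}
There are natural isomorphisms $H^i(X_T(H\to F))\cong L_{n-i}T(A)$.
\end{Lemma}
\begin{proof}
For $T=\otimes^n$ this is the Eilenberg--Zilber theorem. Let $T$ be $S^n$ or $\Lambda^n$, and regard $H$ and $F$ as constant simplicial groups. Let $W$ be the simplicial group corresponding to the complex $H\to H\oplus F$, $h\mapsto(h,0)$. There is an exact sequence $H\mono W\epi Y$ of simplicial free abelian groups, given in degree zero by $h\mapsto(-h,h)$ and $(h,f)\mapsto h+f$. The projection $W\to F$ is a homotopy equivalence, and it restricts to the inclusion on $H$. Both natural maps
\[
T(Y)\longleftarrow X_T(H\to W)\longrightarrow X_T(H\to F)
\]
induce quasi-isomorphisms of total complexes, where the $j$th term of $X_T$ is given homological degree $n-j$. For the left map this is the exactness of Koszul complexes in each simplicial degree. For the right map it holds because functors applied degreewise preserve simplicial homotopy equivalences.
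\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Lemma \ref{koszul} the cohomology of $X_T(H\to F)$ is constant. For $1\leq j\leq n$ the $j$th term of this complex is a finite direct sum of functors $T'(H)\otimes T''(F)$, where $T''$ is $S^j$, $\Lambda^j$ or $\otimes^j$. The functor $F$ is additive and $T''(0)=0$. So these terms are negligible by Lemma \ref{vanish} with $B(U,c)=T'(H(c))\otimes T''(U)$. Proposition \ref{shift} now gives \eqref{intD}.
\end{proof}

\end{document}
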